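\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\deff}{\partial_{\mathrm{eff}}}
\newcommand{\dside}{\partial_{\mathrm{side}}}

\begin{document}

\title[The Gromov--Zhu inequality without barriers]
{The Gromov--Zhu Gauss--Bonnet inequality without barriers or symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
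Gromov and Zhu showed that if a compact Riemannian manifold of dimension
$n\le 7$ maps to an $(n-2)$-cube, then the homology class of the fiber contains a
surface on which the integral of the ambient scalar curvature is bounded in terms
of the Euler characteristic, the area, and the distances between opposite faces.
We give a shorter proof, with the same constant. Each slice comes from an
unconstrained minimization problem with smooth bounded data on the previous
slice. No barriers, angle conditions, corners or warped tori occur, and one
linear homotopy identifies the homology class.
\end{abstract}
\maketitle

\section{Statement of the Main Result}

Throughout, $X$ is a compact Riemannian manifold of dimension $3\le n\le 7$ with
smooth boundary, and $k=n-2$. The boundary is the union of two compact piecewise
smooth pieces, the \emph{effective boundary} $\deff$ and the \emph{side boundary}
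$\dside$, which meet along their common edge. Either may be empty.

\smallskip
\emph{Example.} In the unit ball of $\R^3$, take two disjoint spherical polygons
for $\deff$ and the rest of the sphere for $\dside$. The pieces meet at the angle
$\pi$, along an edge that has vertices.
\smallskip

Fix a continuous map
\[
f=(f_1,\dots,f_k):(X,\deff)\to\bigl([-1,1]^k,\partial[-1,1]^k\bigr).
\]
Its \emph{fiber class} $h\in H_2(X,\dside)$ is the Poincar\'e dual of
$f^*\omega$, where $\omega$ generates $H^k(\R^k,\R^k\setminus\{0\})$.
Coefficients are integers, twisted by the orientation if $X$ is not orientable.
The \emph{faces} and their distances are
\[
\partial_{\pm,j}X=\{x\in\deff: f_j(x)=\pm1\},\qquad
d_j=\dist(\partial_{-,j}X,\partial_{+,j}X).
\]
We write $Sc$ for scalar curvature and $H_{\partial X}$ for the mean curvature of
the boundary, which is positive for a Euclidean ball.

\begin{theorem}[{\cite[Theorem 1.1]{GZ}}]\label{thm}
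There is a smooth embedded surface $\Sigma\subset X$ with
$\partial\Sigma\subset\dside$ and $[\Sigma]=h$, each of whose connected
components $S$ satisfies
\begin{equation}\label{main}
\int_S Sc(X)+2\int_{\partial S}H_{\partial X}\le 4\pi\chi(S)+C_n\area(S),
\qquad C_n=\frac{4(n-1)\pi^2}{n}\sum_{j=1}^{k}\frac1{d_j^2}.
\end{equation}
\end{theorem}

When $h=0$ we allow $\Sigma=\emptyset$; a small geodesic sphere would do as well.
The theorem is typically used through the following immediate consequence.

\begin{corollary}
If $X$ is oriented, $h\ne0$, $Sc(X)\ge C_n+\sigma$ for some $\sigma>0$, and
$H_{\partial X}\ge0$ on $\dside$, then some embedded sphere or disk $S$ is
non-zero in $H_2(X,\dside)$ and has $\area(S)\le4\pi\chi(S)/\sigma$.
\end{corollary}

\emph{Idea of the proof.} As in \cite{GZ}, we cut $X$ by $k$ successive
$\mu$-bubbles and apply the Gauss--Bonnet formula to the last one. The one deep
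input, there and here, is the regularity of minimizers. We remove three of the
constructions that surround it.

\begin{enumerate}
\item \emph{Barriers.} We minimize among \emph{all} subsets of the previous
slice, with a smooth bounded prescribing function. A volume comparison shows that
the minimizer separates the two faces, which may be arbitrary compact sets. So we
never adjust dihedral angles, and every slice has smooth boundary.
\item \emph{Symmetrization.} A weight replaces the warped circles, so there is no
invariance of minimizers to prove. The inductive step contains no dimensional
constant. The factor $(n-1)/n$ comes from one use of the Cauchy--Schwarz
inequality at the end.
\item \emph{Homological bookkeeping.} We do not follow classes or select
components along the way. The final surface is the zero set of a map linearly
homotopic to $f$.
\end{enumerate}

This gives \eqref{main} with $C_n+\delta$ in place of $C_n$, for every
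$\delta>0$. The only purpose of Appendix~\ref{app} is to remove $\delta$. The
same issue arises with barriers, since perturbing the faces changes the $d_j$;
it is not discussed in \cite{GZ}.

\section{Proof of the Main Result}

Descent through hypersurfaces is due to Schoen and Yau \cite{SY79}, and
$\mu$-bubbles to Gromov \cite{Gro19}. Warping by a first eigenfunction goes back
to \cite{FCS,GL}. Using the eigenfunction as a weight is also well known
\cite{SY17,CL,BHJ,Wu}, and we claim no novelty for the computation in Step~3
below. Its closest forms are in \cite{BW} and \cite[Section 2.2]{BZ}. The free
boundary bubbles of \cite{GZ}, \cite[Section 4]{CL} and \cite{HW} are all built
with barriers under an angle condition. Our substitute, Step~2, adapts De
Giorgi's proof of the density estimates (see \cite{Mag}), and our homotopy is the
one behind the Poincar\'e--Miranda theorem. To our knowledge, the barrier-free
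form of Proposition~\ref{prop} and Lemma~\ref{lem} are new. We do not treat
$n\ge8$. In that range, see \cite{BZ} for a $2$-systole bound without side
boundary and \cite{Bi} for the cube inequality.

For a compact Riemannian manifold $M$ with outer unit normal $\eta$, and for
$w\in C^\infty(M)$, put
\[
Sc(M,w)=Sc(M)-2\Delta w-|\nabla w|^2,\qquad
H(M,w)=H_{\partial M}+\partial_\eta w .
\]
The first is Perelman's weighted scalar curvature \cite{Per}. A hypersurface with
unit normal $\nu$ has second fundamental form $A=\nabla\nu$, and $\II$ denotes
that of $\partial M$ with respect to $\eta$. Here is the inductive step.

\begin{proposition}\label{prop}
Let $M$ be a compact Riemannian manifold of dimension $3\le m\le7$ with smooth,
possibly empty, boundary. Let $w\in C^\infty(M)$, let $Z_-,Z_+\subset M$ be
compact, and let $q:\R\to(0,\infty)$ be smooth with
\[
\ell:=\int_\R\frac{2\,dt}{q(t)}<\dist(Z_-,Z_+).
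\]
Then there are $F,\mu\in C^\infty(M)$ with $\pm F>0$ on $Z_\pm$ and
$2|\nabla\mu|\le q(\mu)$, such that $Y=F^{-1}(0)$ is a regular level set meeting
$\partial M$ orthogonally, and there is $v\in C^\infty(Y)$ such that, with
$\nu=\nabla F/|\nabla F|$,
\begin{align}
\tr A+\partial_\nu w&=\mu &&\text{on }Y,\label{first}\\
Sc(Y,w+v)&\ge Sc(M,w)+|A|^2+|\nabla v|^2+\mu^2+2\partial_\nu\mu
   &&\text{on }Y,\label{second}\\
H(Y,w+v)&=H(M,w) &&\text{on }\partial Y.\label{bdry}
\end{align}
\end{proposition}

The manifolds $M$ and $Y$ may be disconnected or empty, and the distance may be
infinite. We prove the proposition in Subsection~\ref{sub}.

\begin{proof}[Proof of Theorem \ref{thm}]
Passing to a component of $X$ does not decrease the $d_j$, so assume that $X$ is
connected. If a face $\partial_{\pm,j}X$ is empty, the linear homotopy from $f$
to the constant map $\mp e_j$ has no zero on $\deff$, and $h=0$. So assume that
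$0<d_j<\infty$ for all $j$.

\smallskip
\emph{The slices.} Take any smooth function $\varepsilon:\R\to[0,1]$ that is not
identically zero, and set
\[
\gamma_j=\frac{4(n-1)\pi^2}{n\,d_j^2},\qquad
q_j(t)=\frac{n}{n-1}\,t^2+\gamma_j+\varepsilon(t).
\]
Without the term $\varepsilon$, the integral $\int_\R2/q_j$ would equal $d_j$.
Hence $\int_\R 2/q_j<d_j$.

Start with $Y_0=X$ and $w_0=0$. For $j=1,\dots,k$, apply Proposition~\ref{prop}
to $M=Y_{j-1}$, $w=w_{j-1}$, $q=q_j$ and $Z_\pm=Y_{j-1}\cap\partial_{\pm,j}X$.
This is allowed because distances in $Y_{j-1}$ are at least those in $X$. Call
the output $F_j,\mu_j,Y_j,\nu_j,A_j,v_j$, and put $w_j=w_{j-1}+v_j$ on $Y_j$. We
end with a surface $\Sigma=Y_k$, orthogonal to $\partial X$, and a weight
$w=w_k$.

\smallskip
\emph{The homology class.} By a partition of unity, extend $F_j$ smoothly from
$Y_{j-1}$ to $X$ so that $\pm F_j>0$ on all of $\partial_{\pm,j}X$. Then $\Sigma$
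is the zero set of $F=(F_1,\dots,F_k)$. The matrix $dF_i(\nu_j)$ is triangular
with positive diagonal, and along $\partial\Sigma$ the $\nu_j$ are tangent to
$\partial X$. So $0$ is a regular value of $F$ and of $F|_{\partial X}$. Each
point of $\deff$ lies in some face $\partial_{\pm,j}X$, where $f_j$ and $F_j$
have the same sign. Thus $(1-s)f+sF$ has no zero on $\deff$ for $0\le s\le1$.
It follows that $\partial\Sigma\subset\dside$ and that $[\Sigma]$ is dual to
$F^*\omega=f^*\omega$, that is, $[\Sigma]=h$.

\smallskip
\emph{The curvature.} We work at a point of $\Sigma$. The vectors
$\nu_{i+1},\dots,\nu_k$ are orthonormal and tangent to $Y_i$, so
$|\nabla^{Y_i}v_i|^2\ge\sum_{j>i}(\partial_{\nu_j}v_i)^2$. Adding the $k$
inequalities \eqref{second} therefore gives
\[
Sc(\Sigma,w)\ge Sc(X)+\sum_{j=1}^k\Bigl(|A_j|^2+\sum_{i<j}(\partial_{\nu_j}v_i)^2
+\mu_j^2+2\partial_{\nu_j}\mu_j\Bigr).
\]
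The $n-j$ eigenvalues of $A_j$ and the $j-1$ derivatives $\partial_{\nu_j}v_i$,
$i<j$, form a list of $n-1$ numbers. By \eqref{first}, their mean is
$a_j=\mu_j/(n-1)$. The sum of their squares is $(n-1)a_j^2$ plus the sum of their
squared deviations from the mean, so
\[
|A_j|^2+\sum_{i<j}(\partial_{\nu_j}v_i)^2\ge\frac{\mu_j^2}{n-1}+|A_j-a_jI|^2 .
\]
Let $K$ be the Gauss curvature of $\Sigma$, and define a function on $\Sigma$ by
\begin{equation}\label{defD}
D=2K-2\Delta w-Sc(X)+C_n+\sum_j\varepsilon(\mu_j).
\end{equation}
Since $C_n=\sum_j\gamma_j$, the last two inequalities give
\begin{equation}\label{D}
D\ge|\nabla w|^2+\sum_j|A_j-a_jI|^2
+\sum_j\bigl(q_j(\mu_j)+2\partial_{\nu_j}\mu_j\bigr).
\end{equation}
Every term on the right is non-negative, because $2|\nabla\mu_j|\le q_j(\mu_j)$.

By \eqref{bdry}, the geodesic curvature $\kappa$ of $\partial\Sigma$ satisfies
$\kappa+\partial_\eta w=H_{\partial X}$. Integrate \eqref{defD} over a component
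$S$. The Gauss--Bonnet formula and the divergence theorem yield
\begin{equation}\label{GB}
\int_SSc(X)+2\int_{\partial S}H_{\partial X}
=4\pi\chi(S)+C_n\area(S)+\int_S\Bigl(\sum_j\varepsilon(\mu_j)-D\Bigr).
\end{equation}
As $D\ge0$, a small constant $\varepsilon$ already gives \eqref{main} with
$C_n+k\varepsilon$ in place of $C_n$. For the exact constant we choose
$\varepsilon$ by the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem}
There is a smooth $\varepsilon:\R\to[0,1]$, not identically zero and depending
only on $X$ and the $d_j$, such that for any slices constructed as above with
this $\varepsilon$, every component $S$ of $\Sigma$ satisfies
$\sum_j\int_S\varepsilon(\mu_j)\le\int_SD$.
\end{lemma}

With this choice the last integral in \eqref{GB} is non-positive, and
\eqref{main} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{sub}
For a set $\Omega\subset M$ of finite perimeter and $\mu\in C^\infty(M)$, write
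\[
|\Omega|=\int_\Omega e^w,\qquad
P(\Omega)=\int_{\partial^*\Omega\cap\Int M}e^w,\qquad
\mathcal B(\Omega)=P(\Omega)-\int_\Omega\mu e^w .
\]
By compactness in $BV$, the functional $\mathcal B$ attains its minimum among all
such sets. We quote two standard facts about a minimizer $\Omega$.

\smallskip
\noindent\textbf{Regularity.} \emph{For $3\le m\le7$, up to a null set, $\Omega$
is a domain whose frontier in $M$ is a smooth compact embedded hypersurface $Y$,
possibly empty, which meets $\partial M$ orthogonally along
$\partial Y=Y\cap\partial M$.}

For $w=0$ this is \cite[Theorem 2.2]{SWZ}, which rests on \cite{Gru,Mor}.
Multiplying the metric by $e^{2w/(m-1)}$ and $\mu$ by $e^{-w/(m-1)}$ reduces the
general case to that one.

\smallskip
\noindent\textbf{Variation formulas} (\cite{CR}, \cite[Sections 3--4]{CL}).
\emph{With $\nu$ pointing out of $\Omega$, equation \eqref{first} holds, and for
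all $\psi\in C^\infty(Y)$}
\begin{equation}\label{stab}
\int_Y\bigl(|\nabla\psi|^2-J\psi^2\bigr)e^w
-\int_{\partial Y}\II(\nu,\nu)\,\psi^2e^w\ge0,
\end{equation}
\emph{where} $J=|A|^2+Ric(\nu,\nu)-\Hess w(\nu,\nu)+\partial_\nu\mu$.

\medskip
\emph{Step 1. The function $\mu$.} Since $\ell<\dist(Z_-,Z_+)$, truncating and
smoothing the distance from $Z_-$ gives $r_0>0$ and a smooth $\phi:M\to[0,1]$
with $|\nabla\phi|\le1/\ell$, equal to $1$ on the $r_0$-neighborhood of $Z_-$ and
to $0$ on that of $Z_+$. Let $\Phi(t)=\int_0^t2/q$. For $\Lambda>1$ define $\mu$
by
\[
\Phi(\mu)=\phi\,\Phi(\Lambda)+(1-\phi)\,\Phi(-\Lambda).
\]
Then $2|\nabla\mu|/q(\mu)=|\nabla\Phi(\mu)|\le\ell|\nabla\phi|\le1$. Moreover
$\mu=\Lambda$ and $\mu=-\Lambda$ on the two neighborhoods, whose size does not
depend on $\Lambda$. Let $\Omega$ minimize $\mathcal B$.

\smallskip
\emph{Step 2. For large $\Lambda$ the minimizer separates $Z_-$ from $Z_+$.}
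Let $U_r$ be the $r$-neighborhood of $Z_-$, and let $V(r)=|U_r\setminus\Omega|$.
By the coarea formula, for almost every $r<r_0$,
\[
P(U_r\setminus\Omega)+P(\Omega\cup U_r)\le P(\Omega)+2V'(r).
\]
Indeed, the left side counts the frontier of $\Omega$ once and
$\partial^*U_r\setminus\Omega$ twice. Minimality gives
$P(\Omega)+\Lambda V(r)\le P(\Omega\cup U_r)$. The Sobolev inequality on $M$
gives a constant $c=c(M,w)>0$ with $P(E)+|E|\ge c|E|^{1-1/m}$ for all $E$.
Together these yield
\[
2V'\ge cV^{1-\frac1m}+(\Lambda-1)V\ge2\sqrt{c(\Lambda-1)}\;V^{1-\frac1{2m}} .
\]
If $V(r_0/2)>0$, integration from $r_0/2$ to $r_0$ shows that
\[
|M|^{\frac1{2m}}\ge V(r_0)^{\frac1{2m}}\ge\frac{r_0}{4m}\sqrt{c(\Lambda-1)},
\]
which is false for large $\Lambda$. So $\Omega$ contains a neighborhood of $Z_-$.
The complement of $\Omega$ is a minimizer for $-\mu$, so it likewise contains a
neighborhood of $Z_+$. Fix such a $\Lambda$, and let $F$ be a defining function
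for $Y$ that is negative inside $\Omega$ and positive outside.

\smallskip
\emph{Step 3. The new weight.} On each component of $Y$, let $e^v$ be a positive
first eigenfunction of the quadratic form \eqref{stab}. Its eigenvalue is
non-negative, so
\[
-\Delta v-|\nabla v|^2-\langle\nabla w,\nabla v\rangle\ge J\ \text{ on }Y,\qquad
\partial_\eta v=\II(\nu,\nu)\ \text{ on }\partial Y.
\]
By orthogonality, $\eta$ is also the outer normal of $\partial Y$ in $Y$, and
$H_{\partial M}=H_{\partial Y}+\II(\nu,\nu)$. This proves \eqref{bdry}. Next,
\[
Sc(Y,w+v)=Sc(Y,w)-2\Delta v-2\langle\nabla w,\nabla v\rangle-|\nabla v|^2
\ge Sc(Y,w)+2J+|\nabla v|^2 .
\]
Finally, the identities
\begin{align*}
Sc(Y)&=Sc(M)-2Ric(\nu,\nu)+(\tr A)^2-|A|^2,\\
\Delta_Yw&=\Delta_Mw-\Hess w(\nu,\nu)-(\tr A)\,\partial_\nu w,\\
|\nabla^Yw|^2&=|\nabla^Mw|^2-(\partial_\nu w)^2
\end{align*}
combine to give
\[
Sc(Y,w)+2J=Sc(M,w)+|A|^2+(\tr A+\partial_\nu w)^2+2\partial_\nu\mu .
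\]
In view of \eqref{first}, this proves \eqref{second}. \qed

\appendix
\section{Proof of Lemma \ref{lem}}\label{app}

Where $|\mu_j|$ is large and $D$ is small, the surface is nearly umbilic and
strongly curved. We use this to bound the area of that region by $\int D$, and we
support $\varepsilon$ there.

For the moment let $\varepsilon:\R\to[0,1]$ be any function allowed in the
construction. The constants $b,c,c_0$ below depend only on $X$. Write
$|a|^2=\sum_ja_j^2$.

The second fundamental form of $\Sigma$ in $X$ has components
$A_j|_{T\Sigma}=a_jI+T_j$, and $\sum_j|T_j|^2\le D$ by \eqref{D}. For symmetric
$2\times2$ matrices,
\[
2\det(a_jI+T_j)=a_j^2+(a_j+\tr T_j)^2-|T_j|^2\ge a_j^2-|T_j|^2 .
\]
So the Gauss equation gives $2K\ge|a|^2-D-c$. After enlarging $c$, equation
\eqref{defD} gives
\[
2\Delta w\ge|a|^2-2D-c .
\]
On $\partial\Sigma$ we have $\partial_\eta w=H_{\partial X}-\II(\tau,\tau)\le b$,
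where $\tau$ is the unit tangent. Fix $\xi\in C^\infty(X)$ with
$\partial_\eta\xi=b$ on $\dside$. Enlarging $c$ again,
\[
\Delta_\Sigma\xi=\tr_\Sigma\Hess\xi-\sum_j(2a_j+\tr T_j)\,\partial_{\nu_j}\xi
\le\tfrac14|a|^2+D+c .
\]
Since $|\nabla w|^2\le D$, the function $u=w-\xi$ on $\Sigma$ satisfies
\begin{equation}\label{u}
\Delta u\ge\tfrac14|a|^2-2D-c_0,\qquad |\nabla u|\le\sqrt D+c_0,\qquad
\partial_\eta u\le0 .
\end{equation}

Choose a smooth $\beta:\R\to[0,1]$, not identically zero, with compact support in
$\{t^2\ge4(n-1)^2(c_0+2)\}$. Fix $j$ and put $\zeta=\beta(\mu_j)$. Then
$\frac14|a|^2-c_0\ge2$ wherever $\zeta\ne0$. Since $\nu_j$ is normal to $\Sigma$
and $2|\nabla\mu_j|\le q_j(\mu_j)$, inequality \eqref{D} gives
\[
4|\nabla^\Sigma\mu_j|^2\le\bigl(q_j(\mu_j)-2\partial_{\nu_j}\mu_j\bigr)
\bigl(q_j(\mu_j)+2\partial_{\nu_j}\mu_j\bigr)\le2q_j(\mu_j)\,D .
\]
Hence $|\nabla\zeta|\le c_1\sqrt D$ on $\Sigma$. The constant $c_1$ depends on
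$\beta$, $n$ and $d_1,\dots,d_k$, but not on $\varepsilon$, because
$\varepsilon\le1$.

Multiply the first inequality of \eqref{u} by $\zeta^2$ and integrate by parts
over $S$. The boundary term is non-positive, so
\begin{align*}
2\int_S\zeta^2-2\int_SD\le\int_S\zeta^2\Delta u
&\le2c_1\int_S\zeta\sqrt D\,\bigl(\sqrt D+c_0\bigr)\\
&\le\int_S\zeta^2+(2c_1+c_0^2c_1^2)\int_SD .
\end{align*}
Therefore $\int_S\beta(\mu_j)^2\le c_2\int_SD$, where $c_2=2+2c_1+c_0^2c_1^2$.
Neither $\beta$ nor $c_2$ depends on $\varepsilon$ or on the slices. We may
therefore take $\varepsilon=\beta^2/(kc_2)$, and summing over $j$ proves the
lemma. \qed

\begin{remark}
The proof also covers a manifold such as a solid cylinder, which has corners
lying in $\deff$ and whose side boundary is smooth up to its edge. The choice of
$\varepsilon$ uses the boundary only through $\dside$. Having made it, pick
$\delta>0$ with $\int_\R2/q_j<d_j-2\delta$ for all $j$. Round off the corners
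within distance $\delta$ of $\deff$, and use the closed $\delta$-neighborhoods of
the faces in place of the faces. The resulting surface avoids the modified region.
\end{remark}

\begin{thebibliography}{SWZ20}

\bibitem[Bi26]{Bi} Y. Bi, \emph{A note on the cube inequality},
arXiv:2610.28390.

\bibitem[BZ26]{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions
via singular dimension descent}, arXiv:2606.20528.

\bibitem[BHJ24]{BHJ} S. Brendle, S. Hirsch and F. Johne, \emph{A generalization
of Geroch's conjecture}, Comm. Pure Appl. Math. 77 (2024), 441--456.

\bibitem[BW26]{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for
the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem[CR14]{CR} K. Castro and C. Rosales, \emph{Free boundary stable
hypersurfaces in manifolds with density and rigidity results}, J. Geom. Phys. 79
(2014), 14--28.

\bibitem[CL24]{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the
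topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024),
707--740.

\bibitem[FCS80]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of
complete stable minimal surfaces in $3$-manifolds of nonnegative scalar
curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem[Gro19]{Gro19} M. Gromov, \emph{Four lectures on scalar curvature},
arXiv:1908.10612.

\bibitem[GL83]{GL} M. Gromov and H. B. Lawson, Jr., \emph{Positive scalar
curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math.
IH\'ES 58 (1983), 83--196.

\bibitem[GZ21]{GZ} M. Gromov and J. Zhu, \emph{Area and Gauss--Bonnet
inequalities with scalar curvature}, arXiv:2112.07245.

\bibitem[Gr\"u87]{Gru} M. Gr\"uter, \emph{Optimal regularity for codimension one
minimal surfaces with a free boundary}, Manuscripta Math. 58 (1987), 295--343.

\bibitem[HW26]{HW} H. Hong and Y. Wu, \emph{Stable free boundary minimal
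hypersurfaces in $\mathbb B^5$ and $\mathbb B^6$}, arXiv:2608.14037.

\bibitem[Mag12]{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric
variational problems}, Cambridge University Press, 2012.

\bibitem[Mor03]{Mor} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces
in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem[Per02]{Per} G. Perelman, \emph{The entropy formula for the Ricci flow
and its geometric applications}, arXiv:math/0211159.

\bibitem[SY79]{SY79} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds
with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem[SY17]{SY17} R. Schoen and S.-T. Yau, \emph{Positive scalar curvature and
minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem[SWZ24]{SWZ} A. Sun, Z. Wang and X. Zhou, \emph{Multiplicity one for
min-max theory in compact manifolds with boundary and its applications},
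Calc. Var. Partial Differential Equations 63 (2024); numbering as in
arXiv:2011.04136.

\bibitem[Wu25]{Wu} Y. Wu, \emph{Comparison theorems and the intermediate Ricci
curvature assumption}, arXiv:2510.11205.

\end{thebibliography}
\end{document}
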